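\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\overline{\ell}}
\newcommand{\lo}{\underline{\ell}}

\title{Large Deviations of Switching Markov Processes\\ via a Stopped Exponential Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

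\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pathwise large-deviation principle of Peletier and Schlottke for switching Markov processes, under their hypotheses. The proof uses exponential martingales, Doob's inequality and optional stopping. It needs no viscosity solutions, comparison principle, semigroup generation or control theory. The lower bound comes from one martingale, built from a bump function that travels along the target path, and requires no regularity of the Hamiltonian. The rate function appears directly as an action integral, so the convexity assumption previously made for this representation can be dropped.
\end{abstract}

\noindent\textbf{Keywords.} Large deviations, switching Markov processes, exponential martingales, homogenization, action integral.

\section{Introduction}

This paper concerns large deviations of switching Markov processes. In such a process, which may model a molecular motor, a particle moves through a periodic medium according to a law selected by an internal state. Peletier and Schlottke~\cite[Theorem~4.2]{PS} proved a pathwise large-deviation principle for the position under three hypotheses: the nonlinear generators converge, their limit depends on the position only through gradients, and a cell problem is solvable for each momentum~$p$. The cell problem defines a Hamiltonian~$\cH(p)$. If $\cH$ is convex and $\cH(0)=0$, they also identify the rate function as an action integral~\cite[Theorem~4.3]{PS}; see also~\cite[Chapter~3]{Sch}.
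\medskip

Their proof follows the method of Feng and Kurtz~\cite{FK}. It establishes a comparison principle for viscosity solutions of a multivalued Hamilton--Jacobi equation and then applies~\cite[Theorem~7.18]{FK}, which rests on the generation and convergence of nonlinear semigroups. The action integral requires in addition the control theory of~\cite[Chapter~8]{FK} and the solution of a differential inclusion. Kraaij~\cite{Kra} has given a new proof of the abstract Feng--Kurtz theorem, again with viscosity solutions. Della Corte and Kraaij~\cite{DCK} use the Feng--Kurtz method for switching processes on~$\R^d$ with position-dependent Hamiltonians, a setting that we do not consider.
\medskip

A second line of work uses exponential changes of measure directly~\cite{FW,LP,CL}. The usual lower bound in that approach looks for a tilt under which a given velocity $v$ is typical, that is, for a solution of $\nabla\cH(p)=v$. This is why differentiability is assumed in the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} and in its recent functional version by Borovkov and Borovkov~\cite{BB}. The hypotheses of~\cite{PS} do not imply differentiability.
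\medskip

We show that a direct proof is nevertheless possible. To keep the process near a path~$\gamma$, we centre a high bump function at~$\gamma_t$ and tilt with the gradient of the bump at the current position. We never need to know which momenta occur, or how the tilted process moves. By Young's inequality $p\cdot\dot\gamma-\cH(p)\le\cL(\dot\gamma)$, the total cost is at most the action of~$\gamma$, and the process cannot escape if the bump is high enough compared with that action. The argument gives both theorems of~\cite{PS} at once and invokes no other large-deviation theorem.
\medskip

Several ingredients are classical. The oscillation estimate and the upper bound are standard uses of exponential martingales; see~\cite[Chapter~4]{FK} and the appendix of~\cite{CL}. The passage from local to global bounds and the approximation of the action by sums are variants of~\cite[Lemmas~1.2.18 and~5.1.6]{DZ}. Choosing a control from the current deviation from a guiding path is the idea of the extremal shift of Krasovskii and Subbotin~\cite{KS}, which Averboukh~\cite{Ave} applied to Markov games. The bump plays a role similar to that of the penalty in the comparison proof of~\cite{PS}. Our contribution is the lower bound of Proposition~\ref{prop:lower}, and the resulting elementary proof of the full theorem.

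\subsubsection*{Overview of the paper}

Section~\ref{sec:example} gives an example with a non-differentiable Hamiltonian. Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:results} states the results. We prove the large-deviation principle in Section~\ref{sec:ldp}, and rewrite its rate function in the semigroup form of~\cite{PS} in Section~\ref{sec:semigroup}. Appendix~\ref{app:action} proves a classical lemma on action integrals. Appendix~\ref{app:convex} shows that $\cH$ is always convex. Neither the example nor Appendix~\ref{app:convex} is used in the proofs.

\section{Example---a Hamiltonian with a corner}
\label{sec:example}

Consider a particle on $\T=\R/\mathbb{Z}$ whose velocity $i\in\{-1,1\}$ changes sign at rate one. For every $n$, its generator is
\[
L_nf(x,i)=i\,\partial_xf(x,i)+f(x,-i)-f(x,i).
\]
Given $p\in\R$ and $f\in C^\infty(\T)$, put
\[
\varphi_p(i)=|p|-ip,\qquad f_n(x,i)=f(x)-\tfrac1n\log\bigl(1+n\varphi_p(i)\bigr).
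\]
Then $f_n\to f$ uniformly. Since one of the numbers $\varphi_p(\pm1)\ge0$ vanishes,
\[
\tfrac1n e^{-nf_n}L_ne^{nf_n}(x,i)
=if'(x)+\frac{\varphi_p(i)-\varphi_p(-i)}{1+n\varphi_p(-i)}
\;\longrightarrow\; if'(x)+\varphi_p(i)
\]
uniformly. Where $f'(x)=p$, the limit equals $|p|$ for both values of~$i$. Thus the hypotheses of~\cite{PS}, recalled in Section~\ref{sec:results}, hold with $\cH(p)=|p|$.

The Lagrangian is zero on $[-1,1]$ and infinite elsewhere. A tilt with $p\neq0$ produces the velocity $\operatorname{sign}p$, and $p=0$ leaves the process unchanged. Hence no fixed $p$ makes a velocity in $(-1,1)$ typical. The travelling bump reaches these velocities by using $p>0$ when the particle lags behind the target and $p<0$ when it runs ahead.

\section{Preliminaries}
\label{sec:prelim}

\emph{Switching Markov processes.} In~\cite{PS}, the state space is $E_n=E_n^X\times\{1,\dots,J\}$ with $E_n^X$ compact and metrizable, and the generator is
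\[
L_nf(x,i)=L_n^if(\cdot,i)(x)+\sum_{j}r^n_{ij}(x)\,[f(x,j)-f(x,i)].
\]
The spatial component is mapped continuously into $\T^d=\R^d/\mathbb{Z}^d$. We use only the following features of this setting.

\begin{definition}[Setting]\label{def:setting}
The spaces $E_n$ and $E'$ are compact metric spaces, and $\eta_n:E_n\to\T^d$ and $\eta_n':E_n\to E'$ are continuous. The $E_n$-valued process $Y^n$ is a c\`adl\`ag solution of the martingale problem for an operator $L_n:\mathcal{D}(L_n)\subseteq C(E_n)\to C(E_n)$. We set $X^n=\eta_n(Y^n)$ and $Z^n=\eta_n'(Y^n)$. The \emph{nonlinear generator} is
\[
H_nf=\tfrac1n e^{-nf}L_ne^{nf},\qquad \mathcal{D}(H_n)=\{f\in C(E_n):e^{nf}\in\mathcal{D}(L_n)\}.
\]
\end{definition}

We usually drop the superscript $n$, and write $\cF_t$ for the filtration of~$Y$. If $g\in\mathcal{D}(L_n)$ is strictly positive, then
\begin{equation}\label{eq:EK}
g(Y_t)\exp\Bigl(-\int_0^t\frac{L_ng}{g}(Y_u)\dd u\Bigr)\quad\text{is a martingale.}
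\end{equation}
This standard consequence of integration by parts is~\cite[Lemma~4.3.2]{EK}.
\medskip

\noindent\emph{Paths.} We write $|x-y|$ for the distance on~$\T^d$. Let $\cX=D_{\T^d}[0,\infty)$, with the Skorohod topology. A sequence converges in $\cX$ to a continuous path if and only if it converges to it locally uniformly~\cite[Sections~3.5 and~3.10]{EK}. Hence, for continuous $\gamma$, the \emph{tubes}
\[
U(\gamma,T,\delta)=\Bigl\{x\in\cX:\sup_{t\le T}|x_t-\gamma_t|<\delta\Bigr\},\qquad T,\delta>0,
\]
form a base of Borel neighbourhoods of~$\gamma$.
\medskip

\noindent\emph{Large deviations.} For a Borel set $A\subseteq\cX$, let $\up(A)$ and $\lo(A)$ be the upper and lower limits of $\frac1n\log\PP(X^n\in A)$ as $n\to\infty$. The value of $\up$ on a finite union is the maximum of its values on the pieces.

\begin{definition}[Large-deviation principle]
A \emph{rate function} is a map $\cI:\cX\to[0,\infty]$ with compact sub-level sets. The sequence $X^n$ satisfies the \emph{large-deviation principle} with rate function $\cI$ if $\lo(O)\ge-\inf_O\cI$ for all open $O$ and $\up(F)\le-\inf_F\cI$ for all closed~$F$. The same terms are used for random variables in~$\T^d$.
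\end{definition}

\section{Main results}
\label{sec:results}

\subsection{Large-deviation principle in action-integral form}

\begin{theorem}\label{thm:ldp}
In the setting of Definition~\ref{def:setting}, suppose that for each $p\in\R^d$ there are a map $G_p:\R^d\times E'\to\R$ and a number $\cH(p)\in\R$ with the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} For every $f\in C^\infty(\T^d)$, the function $(x,z)\mapsto G_p(\nabla f(x),z)$ is continuous, and there are $f_n\in\mathcal{D}(H_n)$ with
\[
\|f_n-f\circ\eta_n\|_\infty\to0,\qquad
\|H_nf_n-G_p(\nabla f\circ\eta_n,\eta_n')\|_\infty\to0 .
\]
\item\label{A2} $G_p(p,z)=\cH(p)$ for all $z\in E'$.
\end{enumerate}
Suppose also that $X^n_0$ satisfies the large-deviation principle in $\T^d$ with rate function~$\cI_0$. Put $\cL(v)=\sup_{p}[p\cdot v-\cH(p)]$ and
\[
S(x)=\begin{cases}\int_0^\infty\cL(\dot x_t)\dd t&\text{if $x$ is absolutely continuous},\\ \infty&\text{otherwise}.\end{cases}
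\]
Then $X^n$ satisfies the large-deviation principle in $\cX$ with rate function $\cI(x)=\cI_0(x_0)+S(x)$.
\end{theorem}

The hypotheses of~\cite[Theorem~4.2]{PS} imply ours. Conditions (C2) and (C3) there give a set $\mathcal{C}$ and, for each smooth $f$ and each $\varphi\in\mathcal{C}$, a continuous function $H_{f,\varphi}$ on $\T^d\times E'$ such that $(f,H_{f,\varphi})$ is a limit of pairs $(f_n,H_nf_n)$ in the sense of~\ref{A1}. Condition (T1) says that $H_{f,\varphi}(x,z)=H_\varphi(\nabla f(x),z)$. Condition (T2) gives $\varphi_p\in\mathcal{C}$ with $H_{\varphi_p}(p,\cdot)\equiv\cH(p)$. So we may take $G_p=H_{\varphi_p}$. We do not assume their density condition (C1), or their condition (T3) that $\cH$ is convex with $\cH(0)=0$.

\subsection{Semigroup representation of the rate function}

The rate function in~\cite[Theorem~4.2]{PS} is expressed through a semigroup. We recover this form with the Hopf--Lax semigroup. A \emph{partition} $\pi$ is a finite sequence $0=t_0<\dots<t_m$, with arbitrary endpoint, and $\Delta_jt=t_{j+1}-t_j$.

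\begin{theorem}\label{thm:semigroup}
Under the assumptions of Theorem~\ref{thm:ldp}, the formula
\[
V(t)f(y)=\sup_{v\in\R^d}\,[f(y+tv)-t\cL(v)]\quad(t>0),\qquad V(0)f=f,
\]
defines a semigroup on $C(\T^d)$. With $\cI_t(z|y)=\sup_{f\in C(\T^d)}[f(z)-V(t)f(y)]$, we have for all $x\in\cX$
\begin{equation}\label{eq:semigroup}
\cI(x)=\cI_0(x_0)+\sup_\pi\sum_{j<m}\cI_{\Delta_jt}(x_{t_{j+1}}|x_{t_j}).
\end{equation}
\end{theorem}

Together, these two theorems contain Theorems~4.2 and~4.3 of~\cite{PS}.

\section{Proof of the large-deviation principle}
\label{sec:ldp}

\subsection{Strategy of proof}

We estimate the probability of a tube from above and from below by evaluating a martingale of mean one on it. This subsection introduces the martingales and the properties of the action that we need.
\medskip

\noindent\emph{The martingales.} For $f\in C^\infty(\T^d)$ and $p\in\R^d$, fix $f_n$ as in~\ref{A1} and put
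\[
M^{f,p}_{s,t}=\exp\Bigl\{n\Bigl(f_n(Y_t)-f_n(Y_s)-\int_s^tH_nf_n(Y_u)\dd u\Bigr)\Bigr\}.
\]
By~\eqref{eq:EK}, this is a positive c\`adl\`ag martingale in $t\ge s$ that starts at~$1$. By~\ref{A1},
\begin{equation}\label{eq:M}
\tfrac1n\log M^{f,p}_{s,t}=f(X_t)-f(X_s)-\int_s^tG_p(\nabla f(X_u),Z_u)\dd u+o(1).
\end{equation}
Here and below, $o(1)$ tends to zero as $n\to\infty$, uniformly over the sample space and over bounded time intervals. Each argument uses finitely many pairs $(f,p)$ and a finite time grid, all fixed before $n\to\infty$. We therefore need no uniformity in $f$ or~$p$.
\medskip

\noindent\emph{The action.} Taking $f=0$ and $p=0$ gives $1=\EE M^{0,0}_{0,1}=e^{-n(\cH(0)+o(1))}$. Hence $\cH(0)=0$ and $\cL\ge0$. As a supremum of affine functions, $\cL$ is convex and lower semicontinuous. Restricting that supremum to the finite set $\{-R,R\}^d$ shows that for each $R>0$ there is $\kappa_R\in[0,\infty)$ with
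\begin{equation}\label{eq:superlinear}
|w|\le\frac{t\cL(w/t)+\kappa_R\,t}{R}\qquad(w\in\R^d,\ t>0).
\end{equation}
For a continuous path $\gamma$ and a partition $\pi$, let $\Delta_j\gamma\in\R^d$ be the increment over $[t_j,t_{j+1}]$ of a continuous lift of $\gamma$ to~$\R^d$. Put $S_\pi(\gamma)=\sum_j\Delta_jt\,\cL(\Delta_j\gamma/\Delta_jt)$. The following classical lemma is proved in Appendix~\ref{app:action}.

\begin{lemma}\label{lem:action}
For continuous $\gamma$, the sum $S_\pi(\gamma)$ does not decrease when $\pi$ is refined, and $S(\gamma)=\sup_\pi S_\pi(\gamma)$. The sub-level sets of $\cI$ are compact.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ldp}}

We deduce the theorem from three propositions, which we prove afterwards. Let $\Gamma(T,m,r)$ be the set of $x\in\cX$ such that, on the grid $t_j=jT/m$,
\[
|x_t-x_{t_j}|\le r\qquad\text{for all }0\le j<m\text{ and }t\in[t_j,t_{j+1}].
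\]

\begin{proposition}[Oscillations]\label{prop:osc}
For $T,r,K>0$ and all sufficiently large $m$, we have $\up(\Gamma(T,m,r)^c)\le-K$.
\end{proposition}

\begin{proposition}[Upper bound for tubes]\label{prop:upper}
If $\gamma$ is continuous and $a<\cI(\gamma)$, then $\up(U)\le-a$ for some tube $U$ around~$\gamma$.
\end{proposition}

\begin{proposition}[Lower bound for tubes]\label{prop:lower}
If $\cI(\gamma)<\infty$, then $\lo(U)\ge-\cI(\gamma)$ for every tube $U$ around~$\gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
By Lemma~\ref{lem:action}, $\cI$ is a rate function. The bound for open sets follows from Proposition~\ref{prop:lower}.

Let $F$ be closed and $0<a<\inf_F\cI$. It remains to show that $\up(F)\le-a$. Every continuous $\gamma$ has an open neighbourhood $O$ with $\up(F\cap O)\le-a$: use Proposition~\ref{prop:upper} if $\gamma\in F$, and take $O=F^c$ otherwise. By separability, countably many such sets $O_1,O_2,\dots$ cover the continuous paths. By Proposition~\ref{prop:osc}, there are sets $\Gamma_k=\Gamma(k,m_k,1/k)$ with $\up(\Gamma_k^c)\le-a$. It now suffices to find $k$ with
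\[
\Gamma_1\cap\dots\cap\Gamma_k\subseteq O_1\cup\dots\cup O_k .
\]
If there is none, choose for each $k$ a path $x^k$ in the left side but not in the right. A subsequence converges at every rational time, in particular on all the grids. For each $l$ it eventually lies in $\Gamma_l$, so it is uniformly Cauchy on bounded intervals. Its limit satisfies the inequalities defining every $\Gamma_l$, and is therefore continuous. The limit thus lies in some $O_i$, and so does $x^k$ for some $k\ge i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Cover $\T^d$ by finitely many balls of radius $r/4$. For each ball, choose a smooth function $f$ that vanishes on it and equals $K+1$ outside the concentric ball of radius~$r/2$. Let $m$ be so large that $(T/m)\sup_{x,z}|G_0(\nabla f(x),z)|\le1$ for all these~$f$. If $X\notin\Gamma(T,m,r)$, then $f(X_t)-f(X_{t_j})=K+1$ for one such $f$, some $j$ and some $t\in[t_j,t_{j+1}]$. By~\eqref{eq:M},
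\[
\sup_{t_j\le t\le t_{j+1}}M^{f,0}_{t_j,t}\ge e^{n(K+o(1))}.
\]
By Doob's maximal inequality, this has probability at most $e^{-n(K+o(1))}$. Sum over the finitely many pairs $(f,j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemma~\ref{lem:action} and the definition of $\cL$, there are a real number $a_0<\cI_0(\gamma_0)$, a partition, and vectors $p_j\in\R^d$ such that
\[
b:=\sum_{j<m}\bigl[p_j\cdot\Delta_j\gamma-\Delta_jt\,\cH(p_j)\bigr]>a-a_0 .
\]
Subdividing an interval and keeping its $p_j$ does not change~$b$. We may therefore assume that $|\gamma_t-\gamma_{t_j}|\le1/8$ on $[t_j,t_{j+1}]$. Choose $g_j\in C^\infty(\T^d)$ with $\nabla g_j=p_j$ on the ball of radius $1/4$ around~$\gamma_{t_j}$. The product $M=\prod_jM^{g_j,p_j}_{t_j,t_{j+1}}$ satisfies $\EE[M\mid\cF_0]=1$.

Let $U=U(\gamma,t_m,\delta)$ with $\delta<1/8$. On $\{X\in U\}$, \eqref{eq:M} and~\ref{A2} give
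\[
\tfrac1n\log M\ge b-2\delta\textstyle\sum_j|p_j|+o(1).
\]
Hence, for small $\delta$ and then large $n$,
\[
e^{n(a-a_0)}\,\PP(X\in U)\le\EE\bigl[M;\,|X_0-\gamma_0|\le\delta\bigr]=\PP(|X_0-\gamma_0|\le\delta)\le e^{-na_0}.
\]
The last step uses the upper bound for $X_0$ and the lower semicontinuity of~$\cI_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $U=U(\gamma,T,4\delta)$. Fix $\eps>0$ and put
\[
a_0=\cI_0(\gamma_0),\qquad A=\int_0^T\bigl[\cL(\dot\gamma_u)+\eps(1+|\dot\gamma_u|)\bigr]\dd u .
\]
Choose a bump $\phi\in C^\infty(\T^d)$ with
\[
\phi(w)=0\ \text{ if }|w|\le\delta,\qquad \phi(w)=-(A+a_0+1)\ \text{ if }|w|\ge2\delta .
\]

\emph{Step 1: the momenta.} Let $w\in\T^d$ and $p=\nabla\phi(w)$. By~\ref{A1}, \ref{A2} and the compactness of $E'$, the point $w$ has an open neighbourhood on which
\[
|\nabla\phi-p|\le\eps\qquad\text{and}\qquad G_p(\nabla\phi,z)\ge\cH(p)-\eps\quad\text{for all }z\in E'.
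\]
Take a finite subcover, and $r\in(0,\delta)$ such that every closed ball of radius $2r$ lies in one of its members. Let $q(w)$ be the momentum $p$ of the first member that contains the ball centred at~$w$. The map $q$ is Borel and takes finitely many values. Young's inequality $p\cdot v-\cH(p)\le\cL(v)$ gives
\begin{equation}\label{eq:young}
\nabla\phi(w')\cdot v-G_{q(w)}(\nabla\phi(w''),z)\le\cL(v)+\eps(1+|v|)
\end{equation}
for all $v$ and $z$, whenever $w'$ and $w''$ are within distance $2r$ of~$w$.
\medskip

\emph{Step 2: the martingale.} For an integer $m$ to be chosen, let $t_j=jT/m$ and
\[
W_j=X_{t_j}-\gamma_{t_j},\qquad g_j=\phi(\,\cdot-\gamma_{t_j}),\qquad
M_k=\prod_{j<k}M^{g_j,\,q(W_j)}_{t_j,t_{j+1}} .
\]
Since $q(W_j)$ is $\cF_{t_j}$-measurable and takes finitely many values, $(M_k)_{k\le m}$ is an $(\cF_{t_k})$-martingale with $M_0=1$. By the chain rule,
\[
g_j(X_{t_{j+1}})-g_j(X_{t_j})=\phi(W_{j+1})-\phi(W_j)+\int_{t_j}^{t_{j+1}}\nabla\phi(X_{t_{j+1}}-\gamma_u)\cdot\dot\gamma_u\dd u .
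\]
Inserting this into~\eqref{eq:M} and summing, we obtain
\begin{multline}\label{eq:telescope}
\tfrac1n\log M_k=\phi(W_k)-\phi(W_0)+o(1)\\
+\sum_{j<k}\int_{t_j}^{t_{j+1}}\Bigl[\nabla\phi(X_{t_{j+1}}-\gamma_u)\cdot\dot\gamma_u-G_{q(W_j)}\bigl(\nabla\phi(X_u-\gamma_{t_j}),Z_u\bigr)\Bigr]\dd u .
\end{multline}
The integrand is bounded by $1+|\dot\gamma_u|$ times a constant that depends only on $\phi$ and~$q$. Hence
\begin{equation}\label{eq:crude}
\tfrac1n\log M_k\le C+o(1),\qquad\text{with $C>0$ independent of $m$ and $k$.}
\end{equation}
Using Proposition~\ref{prop:osc}, we now fix $m$ so large that $\Gamma=\Gamma(T,m,r)$ contains $\gamma$ and $\up(\Gamma^c)\le-(C+a_0+1)$. If $X\in\Gamma$, then both arguments of $\nabla\phi$ in~\eqref{eq:telescope} are within distance $2r$ of~$W_j$. So~\eqref{eq:young} and $\cL\ge0$ give
\begin{equation}\label{eq:fine}
\tfrac1n\log M_k\le\phi(W_k)-\phi(W_0)+A+o(1)\qquad\text{on }\{X\in\Gamma\}.
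\end{equation}

\emph{Step 3: stopping.} Let $\sigma$ be the first $k\le m$ with $|W_k|\ge2\delta$, and $\sigma=m$ if there is none. On the event $B=\{|W_0|<\delta\}\in\cF_0$ we have $\phi(W_0)=0$. Split $B$ into three parts.
\begin{itemize}
\item If $X\notin\Gamma$, use~\eqref{eq:crude}. By the choice of $m$, this part contributes at most $e^{-n(a_0+1)+o(n)}$ to $\EE[M_\sigma;B]$.
\item If $X\in\Gamma$ and $|W_\sigma|\ge2\delta$, then $M_\sigma\le e^{-n(a_0+1)+o(n)}$ by~\eqref{eq:fine} and the choice of~$\phi$.
\item If $X\in\Gamma$ and $|W_\sigma|<2\delta$, then $|W_k|<2\delta$ for all $k\le m$. Since $\gamma\in\Gamma$ and $r<\delta$, it follows that $X\in U$. We may take $\phi\le0$ from the outset, and then $M_\sigma\le e^{nA+o(n)}$ by~\eqref{eq:fine}.
\end{itemize}
Optional stopping now yields
\[
\PP(B)=\EE[M_\sigma;B]\le e^{o(n)}\bigl(2e^{-n(a_0+1)}+e^{nA}\,\PP(X\in U)\bigr).
\]
The lower bound for $X_0$ gives $\PP(B)\ge e^{-na_0+o(n)}$, so the first term on the right is negligible. Therefore $\lo(U)\ge-a_0-A$. Letting $\eps\to0$ proves the claim.
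\end{proof}

\section{Proof of the semigroup representation}
\label{sec:semigroup}

With the large-deviation principle established, what remains is a deterministic calculation.

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
The upper bound for $F=\cX$ gives $\inf\cI=0$, so $\cL$ is not identically infinite. Since also $\cL\ge0$, the function $V(t)f$ is finite. It inherits the modulus of continuity of~$f$. By convexity, the minimum of $s\cL(v')+t\cL(v'')$ subject to $sv'+tv''=(s+t)v$ is $(s+t)\cL(v)$. Hence $V(s)V(t)=V(s+t)$.

Next, put
\[
c_t(z|y)=\min\{t\cL(w/t):w\in\R^d,\ y+w=z\text{ in }\T^d\}.
\]
By~\eqref{eq:superlinear}, $\cL$ has compact sub-level sets. So the minimum exists, and $c_t(\cdot|y)$ is lower semicontinuous. Since $V(t)f(y)=\sup_z[f(z)-c_t(z|y)]$, we have $\cI_t\le c_t$. Conversely, $c_t(\cdot|y)$ is the supremum of the continuous functions $f$ below it, and these satisfy $V(t)f(y)\le0$. Hence $\cI_t=c_t$.

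Let $S'(x)$ be the supremum in~\eqref{eq:semigroup}. Lemma~\ref{lem:action} gives $S'\le S$. For the converse, suppose that $S'(x)<\infty$. For $s<t$, let $w$ attain the minimum in $c_{t-s}(x_t|x_s)$. By~\eqref{eq:superlinear},
\[
|x_t-x_s|\le|w|\le\inf_{R>0}\frac{S'(x)+\kappa_R(t-s)}{R},
\]
and the right side tends to zero with $t-s$. Thus $x$ is uniformly continuous. For small $t-s$, the vector $w$ and the increment of the lift of $x$ are congruent modulo $\mathbb{Z}^d$ and shorter than $1/2$, so they coincide. It follows that $S_\pi(x)\le S'(x)$ for all partitions of small mesh. Lemma~\ref{lem:action} then gives $S(x)\le S'(x)$.
\end{proof}

\appendix
\section{The action as a supremum of sums}
\label{app:action}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
Jensen's inequality gives both the monotonicity and $S_\pi\le S$. Suppose that $A:=\sup_\pi S_\pi(\gamma)<\infty$. By~\eqref{eq:superlinear} and $\cL\ge0$, the norms of the lifted increments of $\gamma$ over finitely many disjoint intervals of total length $h$ add up to at most
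\begin{equation}\label{eq:modulus}
\inf_{R>0}\frac{A+\kappa_Rh}{R}.
\end{equation}
This tends to zero with $h$, so $\gamma$ is absolutely continuous. On the partition of $[0,k]$ with mesh $1/k$, the piecewise constant difference quotients of $\gamma$ converge to $\dot\gamma$ almost everywhere as $k\to\infty$. Fatou's lemma and the lower semicontinuity of $\cL$ give $S(\gamma)\le A$.

By~\eqref{eq:modulus}, each sub-level set of $\cI$ is equicontinuous. It is closed under locally uniform convergence, because $\cI_0$ and every $S_\pi$ are lower semicontinuous. By the Arzel\`a--Ascoli theorem it is compact for that convergence, and hence in~$\cX$.
\end{proof}

\section{Convexity of the Hamiltonian}
\label{app:convex}

We saw in Section~\ref{sec:ldp} that $\cH(0)=0$. The other half of condition (T3) of~\cite{PS} is automatic as well.

\begin{proposition}
Under the assumptions of Theorem~\ref{thm:ldp}, $\cH$ is convex.
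\end{proposition}

\begin{proof}
Let $p=\theta p_1+(1-\theta)p_2$ with $0<\theta<1$, and put $D=\theta\cH(p_1)+(1-\theta)\cH(p_2)-\cH(p)$. Choose $y$ with $\cI_0(y)=0$, so that $B=\{|X_0-y|<1/8\}$ has probability $e^{o(n)}$. Let $g_1,g_2$ be smooth, with gradients $p_1,p_2$ on the ball of radius $1/4$ around $y$, and let $g=\theta g_1+(1-\theta)g_2$. By~\eqref{eq:M}, there is $C>0$ with $M^{g,p}_{0,h}\le e^{nC+o(n)}$ for all $h\le1$. By Proposition~\ref{prop:osc}, we can fix $h=1/m$ such that $\Gamma=\Gamma(1,m,1/8)$ satisfies $\up(\Gamma^c)\le-C-1$. On $B\cap\{X\in\Gamma\}$, \eqref{eq:M} and~\ref{A2} give
\[
M^{g,p}_{0,h}=\bigl(M^{g_1,p_1}_{0,h}\bigr)^\theta\bigl(M^{g_2,p_2}_{0,h}\bigr)^{1-\theta}e^{nhD+o(n)} .
\]
By H\"older's inequality, $\PP(B)=\EE[M^{g,p}_{0,h};B]\le e^{nhD+o(n)}+e^{-n+o(n)}$. Hence $D\ge0$.
\end{proof}

\end{document}
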